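\documentclass[leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}

\title{A short proof of well-posedness for the Boussinesq-Abbott system with general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper concerns the Boussinesq-Abbott system over a varying bottom, on a bounded interval at each end of which a nonlinear function of the elevation and of the discharge is prescribed. Lannes and Rigal proved that this problem is locally well posed. We give a short and self-contained proof of their theorem. Differentiated once or twice in time, each boundary condition becomes a Dirichlet or a Neumann condition for the time derivative of the discharge. Solving one linear two-point boundary value problem then turns the system into an ODE for the original unknowns. The argument needs no commutation identity and no auxiliary unknown at the boundary. It also removes one of the assumptions of the theorem and weakens the condition on the bathymetry.
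\end{abstract}

\section{Introduction}

\subsection{Motivation and objectives}

Waves approaching a coast are both nonlinear and dispersive, and Boussinesq-type systems are the simplest models that retain these two features. In computations the sea is truncated, and waves enter or leave through artificial boundaries. One therefore needs to know which quantities can be prescribed there.

We study this question for the Boussinesq-Abbott system~\cite{Abbott},
\begin{equation}\label{BA}
\begin{cases}
\partial_t\zeta+\partial_x q=0,\\
(1+h_b{\mathcal T}_b)\partial_t q+\partial_x f_{\rm NSW}=-{\mathtt g}h\,b',
\end{cases}
\qquad t>0,\quad x\in(0,\ell).
\end{equation}
The unknowns are the surface elevation $\zeta$ and the discharge $q$. The bottom is the graph of $-h_0+b$, with $b\in C^\infty([0,\ell])$, so that the depth is $h_b=h_0-b$ at rest and $h=h_b+\zeta$ in general. Primes denote derivatives in $x$, the constant ${\mathtt g}$ is gravity, and
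$$
f_{\rm NSW}=\frac{\mathtt g}{2}(h^2-h_0^2)+\frac{q^2}{h},
\qquad
{\mathcal T}_b w=-\frac{1}{3h_b}\Big(h_b^3\Big(\frac{w}{h_b}\Big)'\Big)'+\frac12 b''w .
$$
The boundary and initial conditions are
\begin{gather}
\label{BC}
\xi_j\big(\zeta(t,j),q(t,j)\big)=g_j(t),\qquad j\in\{0,\ell\},\\
\label{IC}
(\zeta,q)(0,\cdot)=(\zeta^{\rm in},q^{\rm in}).
\end{gather}
The \emph{input functions} $\xi_0$ and $\xi_\ell$ may for instance be the elevation, the discharge, or a Riemann invariant of the shallow water equations. The main theorem of Lannes and Rigal~\cite[Theorem~3.8]{LR} states that \eqref{BA}--\eqref{IC} has a unique maximal solution in $H^n(0,\ell)\times H^{n+1}(0,\ell)$ for every integer $n\geq1$. Our objective is a simpler proof of this theorem in its full generality.

\subsection{Earlier work and contribution}

The idea of inverting the dispersive operator, so as to construct solutions by Picard iteration, goes back at least to Benjamin, Bona and Mahony~\cite{BBM}. On a bounded interval, Boussinesq systems with a regularizing term in both equations were treated by Bona and Chen~\cite{BonaChen} and by Antonopoulos, Dougalis and Mitsotakis~\cite{ADM}; see also~\cite{MM} for systems of Nwogu type, and~\cite{NPT} for time-discrete Green-Naghdi equations.

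For~\eqref{BA}, the inversion requires boundary data for $\partial_tq$, and these are not what~\eqref{BC} prescribes. In the works on wave-structure interaction~\cite{BLM,BL}, and in the paper of Lannes and Weynans~\cite{LW}, the operator is inverted with homogeneous Dirichlet conditions and a boundary layer is added. The amplitude of this layer is then determined from an equation for the traces. In~\cite{LW} this gives an ODE in $H^n\times H^{n+1}$ when the bottom is flat and the elevation is prescribed at the end of a half-line.

Lannes and Rigal~\cite{LR} extended this method to \eqref{BA}--\eqref{IC}, and theirs is the only proof of the general result that we know. They construct a second inverse operator adapted to the topography, and establish a commutation identity and a trace identity for it \cite[Proposition~2.5, Lemmas~2.7 and~2.10]{LR}. They then couple the interior equations to a system of ODEs, of first or second order, for two additional boundary unknowns called output functions. A further uniqueness argument for this system shows that the solution obtained satisfies~\eqref{BC}.

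None of these steps is needed here, because the boundary data for $\partial_tq$ can be read from~\eqref{BC} and the mass equation alone. Indeed, the time derivative of~\eqref{BC} is
$$
(\partial_q\xi_j)\,\partial_tq-(\partial_\zeta\xi_j)\,\partial_xq=\dot g_j\qquad\text{at }x=j .
$$
If $\partial_q\xi_j\neq0$, this is a Dirichlet condition for $\partial_t q$. If $\partial_q\xi_j\equiv0$, one more time derivative gives a Neumann condition. In both cases the data involve only the traces of $\zeta$, $q$ and $\partial_xq$, which are continuous on $H^1\times H^2$. We invert $1+h_b{\mathcal T}_b$ with these conditions and apply the Cauchy-Lipschitz theorem.

Several ingredients come from earlier work. The functional setting, the use of the Cauchy-Lipschitz theorem and the relation $\partial_x\partial_tq=-\partial_t^2\zeta$ at the boundary are found in~\cite{LW,LR}. Our integration by parts is a weighted version of the one in \cite[Proposition~2.4]{LR}. Differentiating a constraint until it determines the time derivative of the unknown is the classical index reduction for differential-algebraic equations \cite[Chapter~VII]{HW}. Our contribution is to use the differentiated constraints as the boundary conditions of the elliptic problem.

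\subsection{Organization of the paper}

The dispersive operator is inverted in Section~\ref{sec:op}. In Section~\ref{sec:bc} we reformulate the boundary conditions and prove well-posedness (Theorem~\ref{thm}). We check in \S\ref{sec:LR} that this result contains the theorem of~\cite{LR}. The role of the bathymetry is discussed in \S\ref{sec:bottom}, which is not needed for the proof.

\section{The Boussinesq-Abbott system and its dispersive operator}\label{sec:op}

We fix the notations in \S\ref{sec:not}, and solve in \S\ref{sec:inv} the only linear problem used in the paper.

\subsection{Notations and classical results}\label{sec:not}

Throughout, $n\geq1$ is an integer, $j$ denotes one of the endpoints $0$ and $\ell$, and $\R^+=[0,\infty)$. We write $H^k=H^k(0,\ell)$, $\X=H^n\times H^{n+1}$ and $U=(\zeta,q)$. The second equation of~\eqref{BA} reads $L\partial_tq=F(U)$, with
$$
L=1+h_b{\mathcal T}_b,\qquad F(U)=-\partial_xf_{\rm NSW}-{\mathtt g}h\,b'.
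$$
Our conditions on the bottom are
\begin{equation}\label{condb}
h_b>0\quad\text{ and }\quad c_b:=1+\frac13(b')^2+\frac16h_bb''>0\qquad\text{on }[0,\ell].
\end{equation}

Besides the open mapping theorem and the elementary theory of linear ODEs, we use two textbook facts.
\begin{itemize}
\item The space $H^n$ is a Banach algebra, continuously embedded in $C([0,\ell])$, and its elements that are positive on $[0,\ell]$ are invertible \cite[Chapter~8]{Brezis}. As in any Banach algebra, inversion is a smooth map.
\item The Cauchy-Lipschitz theorem \cite[Chapter~X]{Dieudonne}: let $\Omega$ be an open subset of a Banach space $\X$, let $\Phi:\R^+\times\Omega\to\X$ be smooth, and let $U^{\rm in}\in\Omega$. Then the problem $\dot U=\Phi(t,U)$, $U(0)=U^{\rm in}$, has a solution $U\in C^\infty([0,T^*);\Omega)$, with $0<T^*\leq\infty$, of which every solution in $C^1([0,T);\Omega)$ is a restriction.
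\end{itemize}

\subsection{Inversion with Dirichlet or Neumann conditions}\label{sec:inv}

\begin{proposition}\label{prop:inv}
Assume~\eqref{condb}. At each endpoint $j$, let $\gamma_j$ be either the Dirichlet trace $w\mapsto w(j)$ or the Neumann trace $w\mapsto w'(j)$. Then
$$
{\mathcal A}:w\in H^{n+1}\longmapsto(Lw,\gamma_0w,\gamma_\ell w)\in H^{n-1}\times\R^2
$$
is an isomorphism of Banach spaces.
\end{proposition}

\begin{proof}
Since $h_b'=-b'$, we have
$$
\big(h_b^3(w/h_b)'\big)'=(h_b^2w'+h_bb'w)'=h_b(h_bw')'+\big(h_bb''-(b')^2\big)w,
$$
and therefore
\begin{equation}\label{SL}
Lw=-\frac13h_b(h_bw')'+c_bw .
\end{equation}
The coefficients of $L$ are smooth and the leading one does not vanish. The solutions of $Lw=0$ thus form a two-dimensional space $K\subset C^\infty([0,\ell])$. Moreover, for $\varphi\in H^{n-1}$, variation of constants gives a solution $w\in H^2$ of $Lw=\varphi$, and the equation shows inductively that $w\in H^{n+1}$. It follows that ${\mathcal A}$ is bijective as soon as $(\gamma_0,\gamma_\ell):K\to\R^2$ is bijective, or equivalently injective.

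Let then $w\in K$ satisfy $\gamma_0w=\gamma_\ell w=0$. The product $ww'$ vanishes at both endpoints, so that
$$
0=\int_0^\ell\frac{w}{h_b}\,Lw=\int_0^\ell\Big(\frac{h_b}{3}(w')^2+\frac{c_b}{h_b}w^2\Big),
$$
and $w=0$ by~\eqref{condb}. The bounded operator ${\mathcal A}$ is hence bijective, and its inverse is bounded by the open mapping theorem.
\end{proof}

\section{General boundary conditions}\label{sec:bc}

We describe the admissible input functions and data in \S\ref{sec:input}. The boundary conditions are converted into conditions on $\partial_tq$ in \S\ref{sec:reform}, and well-posedness follows in \S\ref{sec:WP}. The last two subsections examine the hypotheses.

\subsection{The input functions and the compatibility conditions}\label{sec:input}

\begin{assumption}\label{ass}
For each $j\in\{0,\ell\}$, the function $\xi_j$ is smooth on an open set ${\mathcal U}_j\subset\R^2$ and is of one of the following two types:\\
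{\bf (D)} $\partial_q\xi_j$ has no zero in ${\mathcal U}_j$;\\
{\bf (N)} $\partial_q\xi_j\equiv0$, and $\partial_\zeta\xi_j$ has no zero in ${\mathcal U}_j$.
\end{assumption}

The two endpoints need not be of the same type. We work in the set of states with positive depth for which~\eqref{BC} makes sense,
$$
\Omega=\big\{U\in\X\ :\ \min_{[0,\ell]}(h_b+\zeta)>0,\quad U(0)\in{\mathcal U}_0,\quad U(\ell)\in{\mathcal U}_\ell\big\}.
$$
It is open in $\X$ because $H^n$ embeds in $C([0,\ell])$. We say that the data $U^{\rm in}=(\zeta^{\rm in},q^{\rm in})\in\Omega$ and $g_0,g_\ell\in C^\infty(\R^+)$ are \emph{compatible} if
\begin{align}
\label{CC1}
g_j(0)&=\xi_j(U^{\rm in}(j))&&\text{at both endpoints},\\
\label{CC2}
\dot g_j(0)&=-\partial_\zeta\xi_j(U^{\rm in}(j))\,\partial_xq^{\rm in}(j)&&\text{at each endpoint of type (N)}.
\end{align}

\subsection{A reformulation of the boundary conditions}\label{sec:reform}

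To each endpoint we attach a trace operator $\gamma_j$ and a function $\beta_j:\R^+\times\Omega\to\R$, defined according to its type by
\begin{align*}
&\text{(D)}&\gamma_jw&=w(j),&
\beta_j(t,U)&=\frac{\dot g_j(t)+(\partial_\zeta\xi_j)\,\partial_xq(j)}{\partial_q\xi_j},\\
&\text{(N)}&\gamma_jw&=w'(j),&
\beta_j(t,U)&=\frac{(\partial_\zeta^2\xi_j)\,(\partial_xq(j))^2-\ddot g_j(t)}{\partial_\zeta\xi_j}.
\end{align*}
Here and in the next proof, the derivatives of $\xi_j$ are evaluated at the trace of $U$ at $x=j$.

\begin{proposition}\label{prop:reform}
Let Assumption~\ref{ass} hold and let the data be compatible. Let $U\in C^1([0,T);\Omega)$ satisfy $\partial_t\zeta+\partial_xq=0$ and~\eqref{IC}. At each endpoint $j$, the following are equivalent:\\
{\bf i.} The boundary condition~\eqref{BC} holds on $[0,T)$.\\
{\bf ii.} The identity $\gamma_j\partial_tq=\beta_j(t,U)$ holds on $[0,T)$.
\end{proposition}

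\begin{proof}
Set $r(t)=\xi_j(U(t,j))-g_j(t)$. The first assertion means that $r\equiv0$, and $r(0)=0$ by~\eqref{CC1}. The equation $\partial_t\zeta=-\partial_xq$ holds in $H^n$, hence also at $x=j$, and the chain rule gives
\begin{equation}\label{rdot}
\dot r=(\partial_q\xi_j)\,\partial_tq(t,j)-(\partial_\zeta\xi_j)\,\partial_xq(t,j)-\dot g_j .
\end{equation}
For type (D), this reads
$$
\dot r=(\partial_q\xi_j)\big(\gamma_j\partial_tq-\beta_j(t,U)\big).
$$
The equivalence follows, since $r(0)=0$ and $\partial_q\xi_j\neq0$.

For type (N), the first term on the right of~\eqref{rdot} is absent, and $\dot r(0)=0$ by~\eqref{CC2}. The other two terms are of class $C^1$ because $U\in C^1([0,T);H^1\times H^2)$. Using $\partial_q\partial_\zeta\xi_j\equiv0$ and once more $\partial_t\zeta=-\partial_xq$, we find
\begin{align*}
\ddot r&=-(\partial_\zeta\xi_j)\,\partial_x\partial_tq(t,j)+(\partial_\zeta^2\xi_j)\,(\partial_xq(t,j))^2-\ddot g_j\\
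&=-(\partial_\zeta\xi_j)\big(\gamma_j\partial_tq-\beta_j(t,U)\big).
\end{align*}
The equivalence follows, since $r(0)=\dot r(0)=0$ and $\partial_\zeta\xi_j\neq0$.
\end{proof}

\begin{example}
The elevation $\xi_j=\zeta$ is of type {\rm(N)}, and the second assertion reads $\partial_x\partial_tq=-\ddot g_j$ at $x=j$. The discharge $\xi_j=q$ is of type {\rm(D)} and gives $\partial_tq=\dot g_j$. The Riemann invariants $\xi_j=q/h\pm2\sqrt{{\mathtt g}h}$, with $h=h_b(j)+\zeta>0$, are also of type {\rm(D)} and give
$$
\partial_tq=h\,\dot g_j-\Big(\frac qh\mp\sqrt{{\mathtt g}h}\Big)\partial_xq\qquad\text{at }x=j.
$$
\end{example}

\subsection{Well-posedness of the initial boundary value problem}\label{sec:WP}

The main result is obtained by putting the two propositions together.

\begin{theorem}\label{thm}
Let $b\in C^\infty([0,\ell])$ satisfy~\eqref{condb}, and let $\xi_0$ and $\xi_\ell$ satisfy Assumption~\ref{ass}. Let $n\geq1$, and let $U^{\rm in}\in\Omega$ and $g_0,g_\ell\in C^\infty(\R^+)$ satisfy \eqref{CC1} and~\eqref{CC2}.\\
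Then, for some $T^*\in(0,\infty]$, the problem \eqref{BA}--\eqref{IC} has a solution
$$
(\zeta,q)\in C^\infty\big([0,T^*);H^n(0,\ell)\times H^{n+1}(0,\ell)\big)
$$
with values in $\Omega$. In particular, $\min_{[0,\ell]}(h_b+\zeta(t,\cdot))>0$ for all $t<T^*$. This solution is unique and maximal: every solution in $C^1([0,T);\Omega)$ is a restriction of it.
\end{theorem}

\begin{proof}
Let $U\in C^1([0,T);\Omega)$ satisfy~\eqref{IC}. By Proposition~\ref{prop:reform}, it solves \eqref{BA}--\eqref{BC} if and only if
\begin{equation}\label{reform}
\partial_t\zeta=-\partial_xq,\qquad{\mathcal A}\,\partial_tq=\big(F(U),\beta_0(t,U),\beta_\ell(t,U)\big).
\end{equation}
By Proposition~\ref{prop:inv}, this is the equation $\dot U=\Phi(t,U)$, with
$$
\Phi(t,U)=\Big(-\partial_xq,\ {\mathcal A}^{-1}\big(F(U),\beta_0(t,U),\beta_\ell(t,U)\big)\Big).
$$
All the assertions therefore follow from the Cauchy-Lipschitz theorem, provided that $\Phi:\R^+\times\Omega\to\X$ is smooth.

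The first component of $\Phi$ is a bounded linear map from $\X$ to $H^n$. The flux $f_{\rm NSW}$ is a polynomial in $h$, $1/h$ and $q$, so it is a smooth map from $\Omega$ to the algebra $H^n$, and $F:\Omega\to H^{n-1}$ is smooth. Each $\beta_j$ is a smooth function of $t$ and of $\zeta(j)$, $q(j)$, $\partial_xq(j)$, which are bounded linear forms on $\X$. As ${\mathcal A}^{-1}$ is bounded from $H^{n-1}\times\R^2$ to $H^{n+1}$, the second component is smooth as well.
\end{proof}

\begin{remark}\label{rem:uniq}
For uniqueness on $[0,T^*)$, a second solution $V\in C^1([0,T^*);\X)$ need not be assumed to stay in $\Omega$. If there were a first time $t_1<T^*$ with $V(t_1)\notin\Omega$, then $V$ would agree on $[0,t_1)$ with the solution $U$ of the theorem, and continuity would give $V(t_1)=U(t_1)\in\Omega$.
\end{remark}

\subsection{The setting of output functions and reconstruction mappings}\label{sec:LR}

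The conclusion of \cite[Theorem~3.8]{LR} is the existence and uniqueness of a maximal solution in $C^\infty([0,T^*);\X)$, together with the positivity of the depth. This is provided by Theorem~\ref{thm} and Remark~\ref{rem:uniq}. The hypotheses are phrased differently in~\cite{LR}, so we recall them and check that they imply ours. At both endpoints we list the input before the output.

\medbreak\noindent
{\bf The bottom.} It is assumed in~\cite{LR} that $h_b$ and $1+\frac14(b')^2+\frac16h_bb''$ have positive lower bounds. Since $\frac14<\frac13$, this implies~\eqref{condb}.

\medbreak\noindent
{\bf The input functions.} In \cite[Assumption~3.1]{LR}, both $\xi_j$ are smooth on an open set ${\mathcal U}$, which we take as ${\mathcal U}_0$ and ${\mathcal U}_\ell$. Each comes with an output function $\eta_j:{\mathcal U}\to\R$, whose differentiability is tacitly used throughout~\cite{LR}. It also comes with a smooth reconstruction mapping ${\mathcal H}_j=(Z_j,Q_j)$, defined on an open set containing the range of $(\xi_j,\eta_j)$, such that ${\mathcal H}_j\circ(\xi_j,\eta_j)$ is the identity of ${\mathcal U}$. By \cite[Assumption~3.3]{LR}, the derivative $\partial_2Z_j$ either has no zero or vanishes identically.

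By the chain rule, the Jacobian matrices of ${\mathcal H}_j$ and of $(\xi_j,\eta_j)$ are inverse to each other. Hence $J=\partial_\zeta\xi_j\,\partial_q\eta_j-\partial_q\xi_j\,\partial_\zeta\eta_j$ has no zero in ${\mathcal U}$, and
$$
(\partial_1Z_j)(\xi_j,\eta_j)=\frac{\partial_q\eta_j}{J},\qquad
(\partial_2Z_j)(\xi_j,\eta_j)=-\frac{\partial_q\xi_j}{J}.
$$
If $\partial_2Z_j$ has no zero, then $\xi_j$ is of type (D). If $\partial_2Z_j\equiv0$, then $\partial_q\xi_j\equiv0$ and $J=\partial_\zeta\xi_j\,\partial_q\eta_j$. In this case $\xi_j$ is of type (N), and
\begin{equation}\label{Z1}
(\partial_1Z_j)(\xi_j,\eta_j)=1/\partial_\zeta\xi_j .
\end{equation}

\medbreak\noindent
{\bf The data.} In~\cite{LR}, the $g_j$ are smooth, and $U^{\rm in}\in\X$ has positive depth and satisfies~\eqref{CC1}. In particular its traces lie in the domain ${\mathcal U}$ of the input functions, so that $U^{\rm in}\in\Omega$. When $\partial_2Z_j\equiv0$, it is further required that
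$$
\partial_xq^{\rm in}(j)+\partial_1Z_j\big(g_j(0),\eta_j(U^{\rm in}(j))\big)\,\dot g_j(0)=0 .
$$
In view of \eqref{CC1} and~\eqref{Z1}, this is~\eqref{CC2}.

\medbreak
This proves \cite[Theorem~3.8]{LR}. Its remaining hypothesis \cite[Assumption~3.6]{LR}, which allows $\partial_1Z_j$ to vanish only when $\xi_j$ is a function of $q$ alone, has not been used.

\subsection{The condition on the bathymetry}\label{sec:bottom}

The same argument identifies exactly what must be asked of the bottom.

\begin{proposition}\label{prop:sharp}
Assume that $h_b>0$ on $[0,\ell]$, and that Assumption~\ref{ass} holds with $(0,0)\in{\mathcal U}_0\cap{\mathcal U}_\ell$. The following are equivalent:\\
{\bf i.} The conclusion of Theorem~\ref{thm} holds for all compatible data.\\
{\bf ii.} The only solution of $Lw=0$, $\gamma_0w=\gamma_\ell w=0$ is $w=0$.\\
Both are true if the two endpoints are of type {\rm(D)}.
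\end{proposition}

\begin{proof}
The sign of $c_b$ was used only to obtain the second assertion, which therefore implies the first. If the second assertion fails, there is a pair $(a_0,a_\ell)\in\R^2$ outside the image of $K=\ker L$ under $(\gamma_0,\gamma_\ell)$. Take $U^{\rm in}=0$ and
$$
g_j(t)=\xi_j(0,0)+
\begin{cases}
a_j\,\partial_q\xi_j(0,0)\,t&\text{for type (D)},\\
-\frac12a_j\,\partial_\zeta\xi_j(0,0)\,t^2&\text{for type (N)}.
\end{cases}
$$
These data are compatible, $F(0)=0$ and $\beta_j(0,0)=a_j$. A solution would satisfy~\eqref{reform}, so $w=\partial_tq(0,\cdot)$ would be an element of $K$ with $\gamma_jw=a_j$ at both endpoints. There is thus no solution.

For the last statement, let $w=h_bv\in K$ vanish at both endpoints. Integration by parts gives the classical identity (see \cite[\S2.2]{LR} for the underlying factorization of ${\mathcal T}_b$)
\begin{align*}
0=\int_0^\ell v\,Lw&=\int_0^\ell\Big(h_bv^2+\frac13h_b^3(v')^2-\frac12b'\,(h_b^2v^2)'\Big)\\
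&=\int_0^\ell h_b\Big[\Big(1+\frac14(b')^2\Big)v^2+\frac13\Big(h_bv'-\frac32b'v\Big)^2\Big],
\end{align*}
so that $v=0$.
\end{proof}

\begin{remark}
The coefficient $\frac13$ in~\eqref{condb} cannot be increased. For small $\ell$, let $h_b$ solve $h_bh_b''=6+2(h_b')^2$ on $[0,\ell]$, with $h_b(0)=h_0>0$ and $h_b'(0)=1$. Then $h_b'\geq1$ and $c_b\equiv0$, so that $1+\kappa(b')^2+\frac16h_bb''>0$ for every $\kappa>\frac13$. By~\eqref{SL}, however, $w=1$ solves the homogeneous Neumann problem. When the elevation is prescribed at both ends, some compatible data therefore admit no solution.
\end{remark}

\section{Conclusion and perspectives}

The well-posedness theorem of Lannes and Rigal follows from the chain rule at the boundary, a Sturm-Liouville problem and the Cauchy-Lipschitz theorem. Output functions play no part in it. When the discharge or a Riemann invariant is prescribed at each end, any smooth bottom with positive depth at rest is allowed.

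The longer reformulation of~\cite{LR} has a second purpose, which we have not addressed: it exhibits the nonlocal flux on which their finite volume schemes are built. It would be interesting to compare these schemes with a direct discretization of~\eqref{reform}. Like the original proof, ours gives no lower bound on $T^*$ that is uniform as the dispersion tends to zero, and it leaves open the question of asymptotic stability raised in \cite[\S3.5]{LR}.

\begin{thebibliography}{99}

\bibitem{Abbott}
M.~B. Abbott, H.~M. Petersen and O.~Skovgaard,
\emph{On the numerical modelling of short waves in shallow water},
J. Hydraul. Res. 16 (1978), 173--204.

\bibitem{ADM}
D.~C. Antonopoulos, V.~A. Dougalis and D.~E. Mitsotakis,
\emph{Initial-boundary-value problems for the Bona-Smith family of Boussinesq systems},
Adv. Differential Equations 14 (2009), 27--53.

\bibitem{BL}
G.~Beck and D.~Lannes,
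\emph{Freely floating objects on a fluid governed by the Boussinesq equations},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022); arXiv:2102.06947.

\bibitem{BBM}
T.~B. Benjamin, J.~L. Bona and J.~J. Mahony,
\emph{Model equations for long waves in nonlinear dispersive systems},
Philos. Trans. Roy. Soc. London Ser. A 272 (1972), 47--78.

\bibitem{BonaChen}
J.~L. Bona and M.~Chen,
\emph{A Boussinesq system for two-way propagation of nonlinear dispersive waves},
Phys. D 116 (1998), 191--224.

\bibitem{BLM}
D.~Bresch, D.~Lannes and G.~M\'etivier,
\emph{Waves interacting with a partially immersed obstacle in the Boussinesq regime},
Anal. PDE 14 (2021); arXiv:1902.04837.

\bibitem{Brezis}
H.~Brezis,
\emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations},
Springer, 2011.

\bibitem{Dieudonne}
J.~Dieudonn\'e,
\emph{Foundations of Modern Analysis},
Academic Press, 1960.

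\bibitem{HW}
E.~Hairer and G.~Wanner,
\emph{Solving Ordinary Differential Equations II. Stiff and Differential-Algebraic Problems},
2nd ed., Springer, 1996.

\bibitem{LR}
D.~Lannes and M.~Rigal,
\emph{General boundary conditions for a Boussinesq model with varying bathymetry},
Stud. Appl. Math. 153 (2024), no.~4, e12751. Statement numbers refer to arXiv:2402.03859, version of February 2024.

\bibitem{LW}
D.~Lannes and L.~Weynans,
\emph{Generating boundary conditions for a Boussinesq system},
Nonlinearity 33 (2020); arXiv:1902.03973.

\bibitem{MM}
D.~Mantzavinos and D.~Mitsotakis,
\emph{Extended water wave systems of Boussinesq equations on a finite interval: theory and numerical analysis},
arXiv:2210.03279.

\bibitem{NPT}
S.~Noelle, M.~Parisot and T.~Tscherpel,
\emph{A class of boundary conditions for time-discrete Green-Naghdi equations with bathymetry},
arXiv:2106.05048.

\end{thebibliography}

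\end{document}
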